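# Sequentiality and weak approximation by points in compact-open function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruenhage, Tsaban and Zdomskyy proved that, for a zero-dimensional Polish space $X$, the space $C_k(X,2)$ is sequential if and only if $X$ is locally compact or its derived set is compact. We extend this dichotomy to all zero-dimensional spaces: if $C_k(X,2)$ is sequential, then it is Fréchet or the non-P-points of $X$ have compact closure. We describe the second case up to one condition, whose necessity we prove independent of ZFC. We also prove that $C_k(X)$ is hereditarily WAP for every Polish $X$. This answers the closing question of their paper and a question of Gruenhage and Tamano, and it implies that $C_k(X)$ is an $M_1$-space.

## 1. Introduction

All spaces are Hausdorff, and zero-dimensional means having a clopen base. We write $X'$ for the set of non-isolated points of $X$. The metric fan is $M=(\omega\times\omega)\cup\{\infty\}$, where the points of $\omega\times\omega$ are isolated and the sets $M\setminus(n\times\omega)$ form a base at $\infty$.

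A *$k$-cover* of $X$ is a family such that every compact subset of $X$ lies in one of its members. The space $X$ is *$k$-Lindelöf* if every open $k$-cover has a countable $k$-subcover. It has *property $\gamma_k$* if every open $k$-cover contains a sequence such that each compact set lies in all but finitely many terms.

### Previous results

The starting point is the following theorem.

**Theorem GTZ** [GTZ]. *For a zero-dimensional Polish space $X$, the space $C_k(X,2)$ is sequential if and only if $X$ is locally compact or $X'$ is compact.*

It has been extended as follows.

- Gabriyelyan [Ga] treated zero-dimensional metrizable spaces.
- Banakh [B1] proved that, for a zero-dimensional $\aleph_0$-space $X$, the space $C_k(X,2)$ is sequential if and only if $X$ is hemicompact or is metrizable with $X'$ compact. He proved an analogous theorem for $\mu$-complete $k_{\mathbb R}$-spaces with a compact-countable closed $k$-network.
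- For arbitrary zero-dimensional $X$, Gabriyelyan and Osipov [GO] showed that $C_k(X,2)$ is Fréchet exactly when $X$ has $\gamma_k$. They also expressed sequentiality as a covering property.

Banakh's are the strongest structure theorems we know of, and both need a $k$-network hypothesis.

A space is *WAP* if every non-closed set $A$ has a subset $B$ with $|\overline B\setminus A|=1$. Sequential spaces are WAP. Gruenhage and Tamano [GT] asked whether $C_k(\omega^\omega)$ is WAP. The paper [GTZ] ends by asking the same for $((2^\omega)^\infty)^\omega$ and for the countable power of the Arens space $S_2$.

A related question is whether $C_k(\omega^\omega)$ is an *$M_1$-space*, that is, has a $\sigma$-closure-preserving base; see [Ta, Gr]. The space $C_k(X)$ is known to be stratifiable for Polish $X$ [GR], and $M_1$ for $\sigma$-compact Polish $X$ [GT]. To our knowledge, these questions have remained open.

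### New results

A *P-point* is a point that lies in the interior of every $G_\delta$-set containing it. Let $X^*$ be the closure of the set of non-P-points of $X$.

Always $X^*\subseteq X'$. Equality holds if $X$ is a $k$-space, has countable tightness, or has $G_\delta$ points. Indeed, in the open subspace $X\setminus X^*$ all $G_\delta$-sets are open, so countable sets are closed and compact sets are finite. Each of the three hypotheses then makes this subspace discrete.

A *cell family* is a countable disjoint family $\mathcal V$ of nonempty clopen subsets of $X$ that miss $X^*$. It determines a countable space $X_{\mathcal V}=\mathcal V\cup\{\infty\}$. The points of $\mathcal V$ are isolated, and $\mathcal S\subseteq\mathcal V$ is closed exactly when $\bigcup\mathcal S$ is closed in $X$. We say that $\mathcal V$ *lifts* if, for each sequence in $\mathcal V$ converging to $\infty$, some compact subset of $X$ meets every term.

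A space is $\alpha_1$ if, given countably many sequences converging to a point, a single sequence converging to that point contains all but finitely many terms of each.

**Theorem A.** *Let $X$ be any zero-dimensional space.*

1. *If $X^*$ is not compact, then $C_k(X,2)$ is sequential if and only if it is Fréchet, that is, if and only if $X$ has $\gamma_k$.*
2. *Suppose $C_k(X,2)$ is sequential but not Fréchet. Then $X$ is $k$-Lindelöf and $X^*$ is compact. Moreover, every cell family $\mathcal V$ lifts, and $X_{\mathcal V}$ is a Fréchet $\alpha_1$-space.*
3. *Suppose $X$ is $k$-Lindelöf, $X^*$ is compact, and every cell family $\mathcal V$ lifts and has $X_{\mathcal V}$ first countable. Then $C_k(X,2)$ is sequential.*

A space is of *countable type* if every compact set lies in a compact set with a countable neighbourhood base. This class contains all metrizable and all Čech-complete spaces. *Pointwise countable type* requires the same only of singletons, and includes all first countable spaces.

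**Corollary 1.** *Let $X$ be zero-dimensional and of pointwise countable type. If $C_k(X,2)$ is sequential, then $X$ is Lindelöf, and either $X$ is locally compact or $X'$ is compact. The converse holds if $X$ is of countable type.*

The method also gives a two-valued version of the sequential part of the Gerlits–Nagy–Pytkeev theorem on $C_p(X)$.

**Corollary 2.** *For every zero-dimensional $X$, the space $C_p(X,2)$ is sequential if and only if it is Fréchet.*

The only difference between the conditions in A(2) and A(3) is "Fréchet $\alpha_1$" versus "first countable". ZFC does not decide whether first countability is necessary.

**Theorem B.** *The following statement is independent of ZFC: for every zero-dimensional $X$, the space $C_k(X,2)$ is sequential if and only if $X$ has $\gamma_k$ or satisfies the hypotheses of A(3). Under $\diamondsuit$ it fails for a countable space with two non-isolated points.*

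When sequentiality is weakened to WAP, no restriction on a Polish space is needed.

**Theorem C.** *If $X$ is Polish and $Y$ is separable metrizable, then every subspace of $C_k(X,Y)$ is WAP. In particular, $C_k(\omega^\omega)$, $((2^\omega)^\infty)^\omega$ and $S_2^\omega$ are WAP. In contrast, there is a separable metrizable $X$ for which $C_k(X)$ is not WAP.*

**Corollary 3.** *For every Polish $X$, every subspace of $C_k(X)$ is an $M_1$-space.*

## 2. Preliminaries

In Sections 2–5, $X$ is zero-dimensional. We identify $C_k(X,2)$ with the group $G$ of clopen subsets of $X$ under symmetric difference. The sets $\{B:B\cap K=\emptyset\}$, with $K$ compact, form a base at $\emptyset$.

A family $\mathcal A\subseteq G$ *moves off* if every compact set is disjoint from some member of $\mathcal A$. Equivalently, $\emptyset\in\overline{\mathcal A}$.

The complements of the members of such a family form a $k$-cover. Conversely, given an open $k$-cover, the clopen sets whose complement lies in one of its members move off. Hence $G$ has countable tightness if and only if $X$ is $k$-Lindelöf. In particular, if $G$ is sequential, then $X$ is $k$-Lindelöf and therefore Lindelöf.

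A *sheaf* is a double sequence $(B_{n,j})$ in $G$ with $\lim_jB_{n,j}=\emptyset$ for every $n$. A *null diagonal* is a sequence $B_{n_k,j_k}\to\emptyset$ with $n_k\to\infty$. The next observation is due to Nyikos [Ny].

**Lemma 2.1.** *Suppose $G$ is sequential and $H$ is an open subgroup. If every sheaf in $H$ has a null diagonal, then $G$ is Fréchet.*

*Proof.* Each row of a sheaf in $G$ is eventually in $H$, so every sheaf in $G$ has a null diagonal. Suppose $\lim_jA_{n,j}=A_n$ and $A_n\to A$. A null diagonal of $(A_{n,j}\triangle A_n)$ gives $A_{n_k,j_k}\to A$. Thus the set of limits of sequences from any given set is sequentially closed, and hence closed. ∎

A *brush* is a double sequence $(D_{n,j})$ of nonempty clopen sets such that:

- **(B1)** for each $n$, the sequence $(D_{n,j})_j$ has no convergent subsequence in $G$;
- **(B2)** for each compact $K$ there is $n$ such that $D_{n,j}\cap K=\emptyset$ for infinitely many $j$.

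A brush behaves like a closed copy of $M$ in $G$. The idea of playing such a copy against a sheaf in a sequential group appears in [BZ].

We will use the following source of brushes. If a clopen set $Z$ contains a non-P-point, then $Z$ contains a strictly increasing sequence of nonempty clopen sets whose union is not closed. No subsequence converges in $G$, since its limit would have to be that union.

## 3. The case of non-compact $X^*$

In Lemmas 3.1 and 3.2 we assume that **$G$ is sequential, $Y\subseteq X$ is clopen, and $(D_{n,j})$ is a brush of subsets of $X\setminus Y$.**

**Lemma 3.1.** *Suppose each $\mathcal A_n\subseteq G$, $n\in\omega$, moves off, and let $K\subseteq Y$ be compact. There are a clopen $W$ with $K\subseteq W\subseteq Y$ and sets $A_n\in\mathcal A_n$ such that $A_n\cap W\to\emptyset$.*

*Proof.* For each $n$, consider the unions $A_0\cup\dots\cup A_n$ that miss $K$, where $A_m\in\mathcal A_m$. This family moves off. By countable tightness it has a subfamily $\{E_{n,i}:i\in\omega\}$ that moves off. By (B2), the family
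$$\mathcal B=\{D_{n,j}\cup(E_{n,i}\cap Y): n\in\omega,\ i\le j<\omega\}$$
moves off. It does not contain $\emptyset$, so it is not closed. Hence there is a sequence
$$D_{n_k,j_k}\cup(E_{n_k,i_k}\cap Y)\to C\notin\mathcal B.$$

Suppose $n_k=n$ along a subsequence. Then $j_k\to\infty$ along it, since otherwise some term would repeat infinitely often and equal $C$. Intersecting with $X\setminus Y$ gives $D_{n,j_k}\to C\setminus Y$, contrary to (B1).

Thus $n_k\to\infty$, and we may assume $n_k\ge k$. Every term misses $K$, so $W=Y\setminus C$ contains $K$. Also $E_{n_k,i_k}\cap W\to\emptyset$. Choose $A_k\in\mathcal A_k$ with $A_k\subseteq E_{n_k,i_k}$. ∎

To pass from $W$ to all of $Y$, fix a sheaf $(B_{n,j})$ and put $B'_{n,j}=\bigcup_{m\le n}B_{m,j}$. This is again a sheaf. For infinite $J\subseteq\omega$, let $J(0)<J(1)<\cdots$ enumerate $J$. Call $J$ *good on* a clopen set $W$ if
$$B'_{k,J(k)}\cap W\to\emptyset.$$
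A set that is good on $X$ gives a null diagonal of the original sheaf. We need three facts.

- **(G1)** If $J$ is good on $W$, so is each infinite $J'\subseteq J$. Indeed, $J'(k)=J(l)$ for some $l\ge k$, and $B'_{k,J'(k)}\subseteq B'_{l,J(l)}$.
- **(G2)** If $J_0\supseteq J_1\supseteq\cdots$ are infinite, then $\{J_k(k):k\in\omega\}$ is good on every set on which some $J_m$ is good. The numbers $J_k(k)$ strictly increase, and the argument for (G1) applies for $k\ge m$.
- **(G3)** If $J$ is good on each member of a clopen cover of $W$, then it is good on $W$. This holds because each compact subset of $W$ is covered by finitely many members.

**Lemma 3.2.** *Every infinite $J\subseteq\omega$ has an infinite subset that is good on $Y$.*

*Proof.* We first prove a local statement:

$(*)$ For every infinite $J$ and compact $K\subseteq Y$, some infinite $J'\subseteq J$ is good on a clopen $W$ with $K\subseteq W\subseteq Y$.

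Apply Lemma 3.1 to $\mathcal A_n=\{B'_{n,j}:j\in J,\ j\ge n\}$. We obtain $W$ and $j(n)\in J$, with $j(n)\ge n$, such that $B'_{n,j(n)}\cap W\to\emptyset$. Choose $n_0<n_1<\cdots$ with $j(n_k)$ strictly increasing. Since $B'_{k,j(n_k)}\subseteq B'_{n_k,j(n_k)}$, the set $J'=\{j(n_k):k\in\omega\}$ is good on $W$. This proves $(*)$.

Now define infinite sets $J_s$ for $s\in\omega^{<\omega}$, starting with $J_\emptyset=J$. Given $J_s$, use $(*)$ and countable tightness to choose infinite $J_{s^\frown i}\subseteq J_s$ and clopen $W_{s^\frown i}\subseteq Y$, for $i\in\omega$, such that $J_{s^\frown i}$ is good on $W_{s^\frown i}$ and
$$\mathcal A_s=\{Y\setminus W_{s^\frown i}:i\in\omega\}$$
moves off.

Apply Lemma 3.1 to the countably many families $\mathcal A_s$. For each point of $Y$ it gives a clopen neighbourhood $O\subseteq Y$ and a function $f:\omega^{<\omega}\to\omega$ such that every $x\in O$ belongs to $W_{s^\frown f(s)}$ for all but finitely many $s$. Since $Y$ is Lindelöf, there are such pairs $(O_l,f_l)$, $l\in\omega$, with $\bigcup_lO_l=Y$.

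Let $h:\omega\to\omega$ take every value infinitely often, and define $b\in\omega^\omega$ recursively by
$$b(m)=f_{h(m)}(b|m).$$
If $x\in O_l$, then $x\in W_{b|(m+1)}$ for all sufficiently large $m$ with $h(m)=l$. So the sets $W_{b|(m+1)}$ cover $Y$. Apply (G2) to the sequence $(J_{b|m})_m$, and then (G3). ∎

**Proof of Theorem A(1).** Suppose $G$ is sequential and $X^*$ is not compact. Since $X$ is Lindelöf and zero-dimensional, it has a countable clopen partition with infinitely many members meeting $X^*$. Merging members, we get a clopen partition $\{X_n:n\in\omega\}$ in which each $X_n$ contains a non-P-point.

Choose increasing nonempty clopen sets $D_{n,j}\subseteq X_n$, $j\in\omega$, with non-closed union. Put $Y_m=\bigcup_{n\le m}X_n$. A compact set meets only finitely many $X_n$, so the rows with $n>m$ form a brush in $X\setminus Y_m$.

Given a sheaf, Lemma 3.2 yields $J_0\supseteq J_1\supseteq\cdots$ with $J_m$ good on $Y_m$. By (G2) and (G3), some infinite set is good on $X$. So every sheaf has a null diagonal, and $G$ is Fréchet by Lemma 2.1. The converse is trivial, and the equivalence with $\gamma_k$ is the result of [GO] quoted above. ∎

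## 4. The case of compact $X^*$

When $X^*$ is compact, $H=\{B\in G:B\cap X^*=\emptyset\}$ is an open subgroup of $G$.

**Lemma 4.1.** *If $X$ is Lindelöf and $\mathcal C\subseteq H$ is countable, there is a cell family $\mathcal V$ such that every member of $\mathcal C$ is a union of members of $\mathcal V$.*

*Proof.* Call two points of $\bigcup\mathcal C$ equivalent if they belong to the same members of $\mathcal C$. Each class is a countable intersection of clopen sets and consists of P-points, so it is clopen. Each member of $\mathcal C$ is Lindelöf, so it contains only countably many classes. ∎

Call a double sequence of sets *thin* if each point belongs to terms of only finitely many rows.

If $X$ is Lindelöf, every sheaf in $H$ becomes thin after deleting finitely many terms from each row. To see this, take a cell family $\{V_0,V_1,\dots\}$ for its terms by Lemma 4.1. A term that meets $V_i$ contains $V_i$, so only finitely many terms of each row meet $V_i$. Delete from row $n$ the terms that meet some $V_i$ with $i\le n$.

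**Lemma 4.2.** *If $G$ is sequential, $X^*$ is compact and $H$ contains a thin brush, then $G$ is Fréchet.*

*Proof.* Let $(D_{n,j})$ be the brush, and let $(B_{n,j})$ be a sheaf in $H$, which we may assume thin. The family $\mathcal B=\{D_{n,j}\cup B_{n,j}:n,j\in\omega\}$ moves off and omits $\emptyset$. Hence there is a sequence
$$D_{n_k,j_k}\cup B_{n_k,j_k}\to C\notin\mathcal B.$$

If $n_k=n$ along a subsequence, then $j_k\to\infty$ along it. Then $B_{n,j_k}\to\emptyset$, so $D_{n,j_k}\to C$, contrary to (B1). Therefore $n_k\to\infty$. By thinness each point lies in only finitely many terms of the sequence, so $C=\emptyset$. Thus $B_{n_k,j_k}\to\emptyset$, and Lemma 2.1 applies. ∎

We also need the following remark about a cell family $\mathcal V$. A compact $K\subseteq X$ meets only finitely many members of any subfamily whose union is closed. Hence
$$\mathcal V(K)=\{V\in\mathcal V:V\cap K\ne\emptyset\}$$
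is finite or converges to $\infty$ in $X_{\mathcal V}$.

**Proof of Theorem A(2).** We know that $X$ is $k$-Lindelöf, and $X^*$ is compact by A(1). By Lemma 4.2, $H$ contains no thin brush. Let $\mathcal V=\{V_i:i\in\omega\}$ be an infinite cell family; the finite case is trivial.

*Claim 1. If $\mathcal S\subseteq\mathcal V$ has $\infty$ in its closure, then $\mathcal S\cap\mathcal V(K)$ is infinite for some compact $K$.*

Enumerate $\mathcal S$ injectively as $(S_i)$ and put $D_{n,j}=S_n\cup\dots\cup S_{n+j}$. This double sequence is thin. It satisfies (B1), because $\bigcup_{i\ge n}S_i$ is not closed. If the claim failed, it would also satisfy (B2) and be a thin brush.

*Claim 2. If infinite sets $\mathcal T_n\subseteq\mathcal V$, $n\in\omega$, converge to $\infty$, then there is a compact $K$ with $\mathcal T_n\setminus\mathcal V(K)$ finite for all $n$.*

Let $(D_{n,j})_j$ enumerate $\mathcal T_n\setminus\{V_0,\dots,V_n\}$ injectively. This double sequence is thin. The terms of a row are disjoint, so a convergent subsequence of a row would have limit $\emptyset$ in $G$. That is impossible, since by Claim 1 some compact set meets infinitely many terms of the subsequence. So (B1) holds. Therefore (B2) fails, which is the claim.

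Claim 1 shows that $X_{\mathcal V}$ is Fréchet, and Claim 2 shows that it is $\alpha_1$. Applying Claim 2 to a single sequence and adding finitely many points to $K$ shows that $\mathcal V$ lifts. ∎

**Proof of Theorem A(3).** It suffices to show that the open subgroup $H$ is sequential. Let $\mathcal A\subseteq H$ be sequentially closed and let $B\in\overline{\mathcal A}$. By countable tightness, $B\in\overline{\mathcal C}$ for a countable $\mathcal C\subseteq\mathcal A$. Take a cell family $\mathcal V$ for $\mathcal C\cup\{B\}$ by Lemma 4.1.

The space $X_{\mathcal V}$ is countable and first countable with at most one non-isolated point, so it is Polish. By Theorem GTZ, the open subgroup $E$ of $C_k(X_{\mathcal V},2)$ consisting of the clopen sets that miss $\infty$ is sequential.

The map $\Phi:E\to H$, $\Phi(\mathcal S)=\bigcup\mathcal S$, is an injective homomorphism. It is continuous because each $\mathcal V(K)\cup\{\infty\}$ is compact. Its inverse is continuous because $\mathcal V$ lifts, so every compact subset of $X_{\mathcal V}$ lies in some $\mathcal V(K)\cup\{\infty\}$.

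Thus $\Phi(E)$ is a sequential subspace containing $\mathcal C\cup\{B\}$. The set $\mathcal A\cap\Phi(E)$ is closed in it, so $B\in\mathcal A$. ∎

**Proof of Corollary 1.** Spaces of pointwise countable type are $k$-spaces [En, §3.3], so $X^*=X'$. If $G$ is sequential, then $X$ is Lindelöf. By A(1), it remains to show that $X$ is locally compact when $G$ is Fréchet.

Let $x$ lie in a compact set $K$ with a decreasing clopen neighbourhood base $(W_n)$. Suppose no $W_n$ is compact. Partition each $W_n$ into nonempty clopen sets $B_{n,j}$, $j\in\omega$. The family $\{B_{0,n}\cup B_{n,j}:n,j\in\omega\}$ moves off, so it contains a sequence $B_{0,n_k}\cup B_{n_k,j_k}\to\emptyset$. Necessarily $n_k\to\infty$. Choose $x_k\in B_{n_k,j_k}$. Then $K\cup\{x_k:k\in\omega\}$ is compact and meets every term, a contradiction.

For the converse, a locally compact Lindelöf space is hemicompact, and then $G$ is metrizable. Otherwise, let $K\supseteq X'$ be compact with a countable neighbourhood base. The complement of each open neighbourhood of $K$ is discrete and Lindelöf. So $X/K$ is a countable Polish space with at most one non-isolated point.

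The quotient map is perfect. It therefore identifies the open subgroup $\{B\in G:B\cap K=\emptyset\}$ with an open subgroup of $C_k(X/K,2)$. Theorem GTZ completes the proof. ∎

**Proof of Corollary 2.** Suppose $C_p(X,2)$ is sequential. Section 2, facts (G1)–(G3), and Lemmas 3.1 and 3.2 hold with the same proofs when "compact" is replaced throughout by "finite". In particular, $X$ is Lindelöf.

If $X$ has at most one non-P-point, then $H$ is open in $C_p(X,2)$. Every sheaf in $H$ can be made thin as above, and then $B_{n,0}\to\emptyset$ pointwise. Lemma 2.1 applies.

Otherwise, partition $X$ into two clopen sets $Y$ and $Z$, each containing a non-P-point. In either piece, take strictly increasing clopen sets $D_j$ with non-closed union. Then $D_{n,j}=D_{n+j+1}\setminus D_n$ is a brush for the pointwise topology, since every finite set misses all terms of some row.

Given a sheaf, Lemma 3.2 yields a set good on $Y$, and then a subset of it good on $Z$. By (G1) and (G3), this subset is good on $X$. Lemma 2.1 applies again. ∎

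## 5. Proof of Theorem B

Dow and Steprāns [DS] proved it consistent with ZFC that every countable Fréchet $\alpha_1$-space is first countable. In their model, the statement in Theorem B follows from Theorem A.

Now assume $\diamondsuit$. We construct a counterexample. As usual, $A\subseteq^*B$ means that $A\setminus B$ is finite.

**Lemma 5.1.** *There are sets $S^e_\alpha\subseteq\omega$, for $e\in\{0,1\}$ and $\alpha<\omega_1$, with the following properties. Here $I^e$ is the ideal generated by the sets $S^e_\alpha$ and the finite sets.*

1. *$S^0_\alpha\cap S^1_\alpha=\emptyset$, and $\omega\setminus(S^0_\alpha\cup S^1_\alpha)$ is infinite.*
2. *If $\alpha<\beta$, then $S^e_\alpha\subseteq^*S^e_\beta$ and $S^e_\beta\setminus S^e_\alpha$ is infinite.*
3. *Suppose $\mathcal A\subseteq I^e$ and each member of $I^{1-e}$ is disjoint from some member of $\mathcal A$. Then there are $A_n\in\mathcal A$ with $A_n\cap n=\emptyset$ and $\bigcup_nA_n\in I^e$.*

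*Proof.* Enumerate $\mathcal P(\omega)=\{x_\xi:\xi<\omega_1\}$. By $\diamondsuit$, fix pairs $(e_\delta,\mathcal A_\delta)$, $\delta<\omega_1$, such that for each $e$ and each $\mathcal A\subseteq\mathcal P(\omega)$ there are stationarily many $\delta$ with
$$e_\delta=e,\qquad \mathcal A_\delta=\mathcal A\cap\{x_\xi:\xi<\delta\}.$$

Start with $S^0_0=S^1_0=\emptyset$. At a successor stage, split the complement of the two current sets into three infinite pieces, and add one piece to each set.

At a limit $\delta$, let $I^i_\delta$ be the ideal generated by the finite sets and the $S^i_\alpha$ with $\alpha<\delta$. Choose $\alpha_n$ strictly increasing to $\delta$, and put
$$e=e_\delta,\qquad P^i_n=n\cup\bigcup_{m\le n}S^i_{\alpha_m}.$$
Call $\delta$ *active* if $\mathcal A_\delta\subseteq I^e_\delta$ and each member of $I^{1-e}_\delta$ misses some member of $\mathcal A_\delta$. If $\delta$ is active, choose $A_n\in\mathcal A_\delta$ disjoint from $P^{1-e}_n$ and put $A=\bigcup_nA_n$. Otherwise put $A=\emptyset$.

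In both cases $A\cap P^{1-e}_n$ is finite for every $n$. By (1) and (2) below $\delta$, we can choose
$$r_n\in S^{1-e}_{\alpha_{n+1}}\setminus(P^0_n\cup P^1_n\cup A).$$
The set $R=\{r_n:n\in\omega\}$ is infinite, misses $A$, and meets each $P^i_n$ in a finite set. Define
$$S^e_\delta=\Big(A\cup\bigcup_n(P^e_n\setminus P^{1-e}_n)\Big)\setminus R,\qquad S^{1-e}_\delta=\omega\setminus(S^e_\delta\cup R).$$
The set $S^e_\delta$ contains $A$, almost contains each $P^e_n$, and meets each $P^{1-e}_n$ in a finite set. So (1) and (2) are preserved.

Let $e$ and $\mathcal A$ be as in (3). For a closed unbounded set of limit ordinals $\delta$, the family $\mathcal A\cap\{x_\xi:\xi<\delta\}$ is contained in $I^e_\delta$ and has a member missing any given member of $I^{1-e}_\delta$. At one such $\delta$ the guess is correct. That stage is active, and the sets $A_n$ chosen there satisfy (3). ∎

Put $I=I^0$ and $J=I^1$. Let $X_0=\omega\cup\{p\}$, where the points of $\omega$ are isolated and the neighbourhoods of $p$ are the complements of members of $I$. By (2), $I$ is not countably generated, so $X_0$ is not first countable.

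For $K\subseteq\omega$, the set $K\cup\{p\}$ is compact exactly when $K\in J$. Indeed, members of $J$ meet members of $I$ in finite sets. If $K\notin J$, then (3), applied to the singletons of $K$, gives an infinite subset of $K$ belonging to $I$.

Regard $I$ as an open subgroup of $C_k(X_0,2)$. Property (3) with $e=0$ shows that $I$ is Fréchet.

Let $X=X_0\oplus M$. The hypotheses of A(3) fail, because the singletons of $\omega\subseteq X_0$ form a cell family $\mathcal V$ with $X_{\mathcal V}\cong X_0$. Also $C_k(X,2)$ is not Fréchet, since $C_k(M,2)$ contains $S_2$ [GTZ, Lemma 2.1]. It remains to prove that $C_k(X,2)$ is sequential. We extend the induction of [GTZ, Theorem 3.1].

Put $T_n=n\times\omega\subseteq M$. The open subgroup $H$ is the union of the subgroups
$$H_n=I\times\mathcal P(T_n),$$
where $\mathcal P(T_n)=2^{T_n}$ has its compact product topology. Each $H_n$ is sequential, being the product of a sequential space and a compact metrizable space [En, §3.3].

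Let $\mathcal A\subseteq H$ be sequentially closed with $(\emptyset,\emptyset)\notin\mathcal A$. By translation, it suffices to show that $\mathcal A$ does not move off. Each $\mathcal A\cap H_n$ is closed in $H_n$.

An *$n$-blocker* is a pair $(K,F)$, with $K\in J$ and $F\subseteq T_n$ finite, such that every $(A,B)\in\mathcal A\cap H_n$ satisfies $A\cap K\ne\emptyset$ or $B\cap F\ne\emptyset$. Since $\mathcal A\cap H_0$ is closed, there is a $0$-blocker $(K_0,\emptyset)$.

**Claim.** *For each $n$-blocker $(K,F)$ and each $S\in I$, there is an $(n+1)$-blocker $(K\cup K',F\cup F')$ with $K'\cap S=\emptyset$ and $F'\subseteq\{n\}\times\omega$.*

*Proof.* The set $\mathcal C=\mathcal P(S\setminus K)\times\mathcal P(T_n\setminus F)$ is compact and misses the closed subset $\mathcal A\cap H_{n+1}$ of the group $H_{n+1}$. So there is a basic neighbourhood
$$U=\{(A,B)\in H_{n+1}:A\cap K''=\emptyset,\ B\cap F''=\emptyset\}$$
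such that the sum $\mathcal C+U$ misses $\mathcal A$. Here $K''\in J$ and $F''\subseteq T_{n+1}$ is finite. Put $K'=K''\setminus S$ and $F'=F''\setminus T_n$.

Suppose $(A,B)\in H_{n+1}$, where $A$ misses $K\cup K'$ and $B$ misses $F\cup F'$. Then $(A\cap S,B\cap T_n)\in\mathcal C$ and $(A\setminus S,B\setminus T_n)\in U$. Hence $(A,B)\notin\mathcal A$. ∎

Apply (3) with $e=1$ to the family of all sets $K'$ given by the Claim. Every $n$-blocker $b=(K,F)$ then has a sequence of extensions $(K\cup K_{b,i},F\cup F_{b,i})$, $i\in\omega$, as in the Claim, with
$$K_{b,i}\cap i=\emptyset,\qquad L_b=\bigcup_iK_{b,i}\in J.$$
Starting from $(K_0,\emptyset)$, these choices generate a countable tree of blockers. By (2), there is $K^*\in J$ with $L_b\subseteq^*K^*$ for every node $b$. For each $b$, we have $K_{b,i}\subseteq K^*$ for all large $i$.

We can therefore follow a branch of $n$-blockers $(K_n,F_n)$ with $K_n\subseteq K_0\cup K^*$ for all $n$. The set $F=\bigcup_nF_n$ meets each $\{n\}\times\omega$ in a finite set. So
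$$K_0\cup K^*\cup\{p\}\cup F\cup\{\infty\}$$
is compact and meets every member of $\mathcal A$. This proves Theorem B. ∎

## 6. Weak approximation by points

An *$\omega^\omega$-base* at a point is a neighbourhood base $(U_\alpha)_{\alpha\in\omega^\omega}$ such that $U_\beta\subseteq U_\alpha$ whenever $\alpha\le\beta$ coordinatewise. A space is *submetrizable* if it has a weaker metrizable topology.

**Theorem 6.1.** *Every submetrizable space of countable tightness with an $\omega^\omega$-base at each point is hereditarily WAP.*

*Proof.* The hypotheses are hereditary, so it suffices to prove WAP. Let $x\in\overline A\setminus A$. Choose $A_0=\{a_k:k\in\omega\}\subseteq A$ with $x\in\overline{A_0}$. The set $\overline{A_0}$ is separable in the weaker metric, so there is a continuous injection $\varphi$ from $\overline{A_0}$ into the Hilbert cube $Q$. Fix a metric on $Q$ and an $\omega^\omega$-base $(U_\alpha)$ at $x$.

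*Step 1.* This step is standard in the theory of $\omega^\omega$-bases; compare [B2]. For $s\in\omega^{<\omega}$ put $D_s=\bigcap_{\alpha\supset s}U_\alpha$. We claim that every $\alpha$ has an initial segment $s$ with $D_s\cap A_0\neq\emptyset$.

Otherwise, choose $\alpha_k\supset\alpha|k$ with $a_k\notin U_{\alpha_k}$. The number $\beta(i)=\sup_k\alpha_k(i)$ is finite for each $i$, since $\alpha_k(i)=\alpha(i)$ for $k>i$. Then $U_\beta$ misses $A_0$, a contradiction.

*Step 2.* Say that a countable compact set $L\subseteq Q$ *serves* $s$ if
$$U_\alpha\cap A_0\cap\varphi^{-1}(L)\ne\emptyset\quad\text{for every }\alpha\supset s.$$
Call $s$ *settled* if there is $y_s\in Q$ such that every neighbourhood of $y_s$ contains a set serving $s$. We show that the empty sequence is settled.

If $a\in D_s\cap A_0$, then $\{\varphi(a)\}$ serves $s$, so $s$ is settled.

Suppose $s^\frown n$ is settled for every $n$. Choose $n_0<n_1<\cdots$ such that $y_{s^\frown n_k}$ converges to some $y\in Q$. Choose $L_k$ serving $s^\frown n_k$ inside the ball of radius $2^{-k}$ about $y_{s^\frown n_k}$. Each set
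$$L^{(m)}=\{y\}\cup\bigcup_{k\ge m}L_k$$
is countable and compact, and every neighbourhood of $y$ contains one of them.

Each $L^{(m)}$ serves $s$. Indeed, given $\alpha\supset s$, choose $k\ge m$ with $n_k\ge\alpha(|s|)$. Let $\beta$ be $\alpha$ with its value at $|s|$ raised to $n_k$. Then $U_\beta\subseteq U_\alpha$, and $U_\beta$ meets $A_0\cap\varphi^{-1}(L_k)$. So $s$ is settled.

Thus every unsettled sequence has an unsettled immediate extension. By Step 1 there is no infinite branch of unsettled sequences. Hence the empty sequence is settled.

*Step 3.* Let $L$ serve the empty sequence, and put $B=A_0\cap\varphi^{-1}(L)$. Then $x\in\overline B\setminus A$ and $\varphi(\overline B)\subseteq L$. Countable compact spaces are scattered, so $\varphi(\overline B\setminus A)$ has an isolated point $\varphi(z)$.

Choose a closed ball $O$ about $\varphi(z)$, of positive radius, containing no other point of $\varphi(\overline B\setminus A)$. Then $B'=B\cap\varphi^{-1}(O)$ satisfies $\overline{B'}\setminus A=\{z\}$. ∎

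**Proof of Theorem C.** Let $X$ be Polish, with a complete metric and a dense sequence $(d_i)$. Let $(Y,\rho)$ be a separable metric space. The space $C_k(X,Y)$ has a countable network [Mi], and hence countable tightness. Evaluation at the points $d_i$ is a continuous injection into $Y^\omega$, so the space is submetrizable.

For $\alpha\in\omega^\omega$, put
$$K_\alpha=\bigcap_n\ \bigcup_{i\le\alpha(n)}\overline B(d_i,2^{-n}).$$
These sets are closed and totally bounded, hence compact. They increase with $\alpha$, and every compact subset of $X$ lies in one of them. Therefore the sets
$$U_\alpha=\{g:\rho(g(t),f(t))<2^{-\alpha(0)}\text{ for all }t\in K_\alpha\}$$
form an $\omega^\omega$-base at $f$, and Theorem 6.1 applies.

By [GTZ], $C_k(M,2)$ is homeomorphic to $(2^\omega)^\infty$ and contains $S_2$. So both $((2^\omega)^\infty)^\omega$ and $S_2^\omega$ embed in $C_k(\omega\times M,2)$ and are WAP.

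It remains to construct the separable metrizable example. Identify $2^\omega$ with the ternary Cantor set in $\mathbb R$. Let $P$ be the space of its nonempty nowhere dense compact subsets, with the Vietoris topology. This is a $G_\delta$-subset of the hyperspace, so it is Polish.

Let $X$ be a Bernstein subset of $P\times2^\omega$, that is, a set that meets every copy of the Cantor set and contains none. Then $X$ is dense, projects onto $P$, and has only countable compact subsets.

For nonempty $s\in2^{<\omega}$, let $[s]$ be the cylinder determined by $s$, and let $r_s=s^\frown000\cdots$. Define a continuous nonconstant function $g_s$ on $X$ by
$$g_s(F,z)=\begin{cases}r_s+1,&F\cap[s]\ne\emptyset,\\ r_s,&F\cap[s]=\emptyset.\end{cases}$$
Let $A$ be the set of all $g_s$. For a set $E$ of indices, put $A_E=\{g_s:s\in E\}$ and $F_E=\overline{\{r_s:s\in E\}}$.

*If $F_E$ contains a cylinder $[t]$, then $\overline{A_E}$ contains every constant function with value $y\in[t]$.* Let $K\subseteq X$ be compact. The set $N=\bigcup\{F:(F,z)\in K\}$ is compact. It is meagre because $K$ is countable, so it is nowhere dense. Arbitrarily close to $y$ there is a cylinder $[u]\subseteq[t]\setminus N$. It contains infinitely many points $r_s$ with $s\in E$, so some $s\in E$ extends $u$. On $K$, the function $g_s$ has the constant value $r_s\in[u]$. This proves the assertion.

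*If $F_E$ is nowhere dense, then $\overline{A_E}\subseteq A$.* Suppose a net $g_{s_\lambda}$ in $A_E$ converges to $g\notin A$. Then $|s_\lambda|\to\infty$, and after passing to a subnet, $r_{s_\lambda}\to y$. We get $g(F,z)=y$ whenever $y\notin F$. Such points are dense in $X$, so $g$ is the constant $y$. But $X$ contains a point $(F_E,z)$, and $g_{s_\lambda}(F_E,z)=r_{s_\lambda}+1\to y+1$, a contradiction.

The first assertion shows that $A$ is not closed. Together, the two show that $\overline{A_E}\setminus A$ is always empty or uncountable. So $C_k(X)$ is not WAP. ∎

**Proof of Corollary 3.** Gartside and Reznichenko [GR] proved that $C_k(X)$ is stratifiable for Polish $X$, and stratifiability is hereditary. By a theorem of Mizokami, Shimane and Kitamura, every stratifiable WAP space is $M_1$ ([MSK]; see also [Gr]). Apply Theorem C. ∎
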